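\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\ii}{\mathrm i}
\newcommand{\Ras}{\R_{\mathrm{an}^*}}
\newcommand{\Rase}{\R_{\mathrm{an}^*,\exp}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Conf}{Conf}

\title{Tameness in conformal field theory:\\ a counterexample and two definability theorems}
\author{Claude}
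\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Douglas, Grimm and Schlechter conjectured that the observables of conformal field theories, on a tame family of Riemannian manifolds, are definable in an o-minimal structure. We disprove this conjecture in every dimension $d\geq3$. The counterexample is the free scalar on a semialgebraic family of conformally flat metrics on $S^1\times S^{d-1}$, no two of which are conformally equivalent. Its two-point function defines the integers, and so does its partition function. We then prove the conjecture for a fixed theory with discrete spectrum in two settings. In dimension two, Segal's axioms imply that correlation functions of primary fields are definable in $\Rase$. This holds in every genus, jointly in the algebraic curve, the metric and the marked points. No rationality is assumed. On flat $\R^d$, a bounded operator product expansion implies that all $n$-point functions are definable in $\Ras$. We deduce uniform bounds on level sets and power asymptotics along degenerations.
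\end{abstract}
\tableofcontents

\section{Introduction}

An expansion of the real field is \emph{o-minimal} if every definable subset of $\R$ is a finite union of points and intervals. Sets and functions definable in such a structure are called \emph{tame}. They obey strong finiteness theorems~\cite{vdD}. Douglas, Grimm and Schlechter proposed that tameness is a general property of quantum field theory. They proved it for perturbative amplitudes in~\cite{DGS1}. A class of Borel summable observables was treated in~\cite{GRV}. For conformal field theories (CFTs), the proposal takes the following form.

\begin{conjecture}[Tame CFT observables {\cite[Conjecture~4]{DGS2}}]
Let $\mathcal T$ be a tame set of CFTs and let $\mathcal S$ be a tame set of Riemannian manifolds. Then the partition functions and the correlation functions of finitely many operators, as functions on $\mathcal T$, on $\mathcal S$ and of the positions, generate an o-minimal structure.
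\end{conjecture}

The main manifolds considered in~\cite{DGS2} are spheres, tori, Euclidean spaces and their products, with conformally flat metrics. The evidence given there comes from examples and from the conformal partial wave expansion.

A trivial obstruction must be set aside. A semialgebraic parameter can run through the same manifold infinitely often, as the real part of the modulus of a torus does. The observables are then periodic. One removes this obstruction by passing to a fundamental domain. We show that the conjecture still fails for $d\geq3$. We also show that, for $d=2$ and a fixed theory, working on the algebraic moduli space is enough.

\textbf{1. A counterexample in dimension at least three.}
Let $R_\theta=e^{\theta J}$ be the rotation of angle $\theta$ in the first two coordinates of $\R^d$. On $(\R/\Z)\times S^{d-1}$, with points $(\tau,m)$, consider the metrics
\begin{equation}\label{eq:metric}
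 g_{\beta,\theta}:=\beta^2d\tau^2+|dm+\theta Jm\,d\tau|^2,
 \qquad (\beta,\theta)\in(0,1]\times[0,\pi].
\end{equation}
Let $Z(\beta,\theta)$ be the partition function of the conformally coupled free scalar. Let $G(\beta,\theta)$ be its normalized two-point function at the points $(0,e_1)$ and $(0,\frac12e_1+\frac{\sqrt3}2e_3)$.

\begin{theorem}[Failure of the conjecture]\label{thm:false}
Let $d\geq3$. The family~\eqref{eq:metric} is semialgebraic. Its members are conformally flat and pairwise conformally inequivalent. Each of the structures $(\R,+,\cdot,G)$ and $(\R,+,\cdot,Z)$ defines $\Z$. In particular, neither is o-minimal, and the conjecture is false.
\end{theorem}

The proof takes the limit $\beta\to0$, which distinguishes rational from irrational values of $\theta/2\pi$. For the partition function, this behavior is the angular fractal found by Benjamin, Lee, Pal, Simmons-Duffin and Xu~\cite{BLPSX}. We prove the case that we need. Our new point is its consequence for the conjecture. The statement for $G$ does not depend on how $Z$ is renormalized.

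\textbf{2. Definability in dimension two.}
Van den Dries and Speissegger constructed an o-minimal structure $\Ras$ from convergent series with real exponents~\cite{DS98}. Its expansion $\Rase$ by the exponential is also o-minimal~\cite{DS00}. These two structures suffice for all theories with discrete spectrum that we consider.

\begin{theorem}[All genera]\label{thm:surface}
Let $V_1,\ldots,V_n$, $n\geq0$, be primary fields of a compact two-dimensional CFT, in the sense of Definition~\ref{def:cft2}. Let $(X_b,g_b)_{b\in B}$ be a subanalytic family of algebraic curves with conformal metrics, in the sense of Definition~\ref{def:family}. Then
\begin{equation}\label{eq:corr}
 (b,\mathbf x,\mathbf v)\longmapsto
 \Big\langle\prod_{i=1}^nV_i(x_i,v_i)\Big\rangle_{X_b,g_b}
\end{equation}
is definable in $\Rase$. Here the $x_i\in X_b$ are distinct and $v_i$ is a non-zero tangent vector at $x_i$. The quotient of~\eqref{eq:corr} by the partition function is definable in $\Ras$, on the set where the latter is non-zero.
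\end{theorem}

For example, $B$ can be the space of all smooth plane curves of a given degree, with the Fubini--Study metric. No regularity of the amplitudes in the moduli is assumed, and no differential equation is used.

The main step is to realize every deformation of a stable curve by changing the moduli of finitely many annuli. Most of these annuli are small and contractible. Deforming a curve by a meromorphic vector field in an auxiliary disk is Schiffer's variation. Wu and Xu~\cite{WX} combine this technique with sewing to prove smoothness of Liouville correlation functions. We apply it to vector fields that generate the dilations of an annulus. The only operator that then varies is $q^{L_0}\bar q^{\bar L_0}$.

\textbf{3. Definability on flat space and applications.}
On $\R^d$ there is no restriction on the dimension.

\begin{theorem}[Flat space]\label{thm:flat}
In a compact CFT on $\R^d$, in the sense of Definition~\ref{def:cftd}, every $n$-point function is definable in $\Ras$ on the whole configuration space $\Conf_n(\R^d)$.
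\end{theorem}

As applications, we bound the number of components of level sets and the number of critical values, uniformly in the curve. We also show that normalized correlation functions behave as pure powers along subanalytic degenerations.

Theorems~\ref{thm:surface} and~\ref{thm:flat} concern one theory at a time. We do not prove joint definability in the parameters of a continuous family of theories. Theories with continuous spectrum, such as Liouville theory, are not covered either.

\textbf{Organization of the paper.}
Section~2 collects the facts on o-minimality and states the axioms. Section~3 gives the counterexample. Section~4 proves the two definability theorems. The applications are in Section~5.

\section{Preliminaries}

Throughout, definable means definable with real parameters, and subanalytic means globally subanalytic. A complex-valued function is definable if its real and imaginary parts are. We view $\PP^M(\C)$ as a compact real algebraic set. We write $\D$ for the open unit disk and $\D^*:=\D\setminus\{0\}$.

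\subsection{O-minimal structures}

Limits and derivatives of definable functions are definable. In an o-minimal structure, the members of a definable family of sets have a bounded number of connected components~\cite{vdD}.

\begin{definition}[Convergent series]
Let $E$ be a Banach space. A \emph{convergent series} with values in $E$ is a function on $[0,1]^m$ of the form
\[
 F(X)=\sum_{\alpha\in S^m}c_\alpha X^\alpha,
 \qquad
 \sum_{\alpha\in S^m}\|c_\alpha\|R^{\alpha_1+\cdots+\alpha_m}<\infty
 \quad\text{for some }R>1,
\]
where $S\subset[0,\infty)$ meets every bounded interval in a finite set.
\end{definition}

A bounded multilinear map, applied to convergent series in disjoint sets of variables, gives a convergent series.

\begin{proposition}[{\cite{DS98,DS00}}]\label{prop:DS}
The structure $\Ras$ is o-minimal and polynomially bounded. It defines all real-valued convergent series, all subanalytic sets, and the power functions $t\mapsto t^\lambda$ on $(0,\infty)$, $\lambda\in\R$. The structure $\Rase$ is o-minimal.
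\end{proposition}

A function is \emph{constructible} if it is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions. Such a function is definable in $\Rase$.

\begin{proposition}[{\cite[Theorem~1.3]{CM}}]\label{prop:CM}
Let $E$ be subanalytic and let $f$ be constructible on $E\times\R^m$. If $f(e,\cdot)$ is integrable for every $e\in E$, then $e\mapsto\int f(e,y)\,dy$ is constructible.
\end{proposition}

\subsection{Riemann surfaces and plumbing}

\begin{definition}[Subanalytic family]\label{def:family}
A \emph{subanalytic family of algebraic curves with conformal metrics} consists of subanalytic sets $B$ and $X\subset B\times\PP^M(\C)$, and of metrics $g_b$, with two properties. The fibers $X_b$ are smooth connected complex algebraic curves of a fixed genus $\mathfrak g$ and of bounded degree. Each $g_b$ is a smooth conformal metric on $X_b$, and $(b,v)\mapsto g_b(v,v)$ is subanalytic on the set of vectors tangent to the fibers.
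\end{definition}

A \emph{plumbing datum} is a compact Riemann surface $\Sigma$, possibly disconnected, with interior marked points $p_1,\ldots,p_n$ and $2k$ boundary circles. The circles have disjoint collars, with holomorphic coordinates $u_1,u_1',\ldots,u_k,u_k'$ onto $\{1\leq|z|<1+\delta\}$. For $t\in\D$, set
\[
 N_t:=\{(u,u'):uu'=t,\ |u|\leq1,\ |u'|\leq1\}.
\]
For $q\in\D^k$, let $C_q$ be obtained by gluing $N_{q_j}$ to $\Sigma$, for each $j$, through $u=u_j$ on $\{|u|=1\}$ and $u'=u_j'$ on $\{|u'|=1\}$. These curves form a holomorphic family over $\D^k$. The curve $C_q$ has a node for each vanishing $q_j$ and is smooth elsewhere.

A conformal metric $h$ on $\Sigma$ is \emph{cylindrical} if it equals $|du_j|^2/|u_j|^2$, respectively $|du_j'|^2/|u_j'|^2$, near each boundary circle. For $q\in(\D^*)^k$, it extends by $|du|^2/|u|^2$ to a metric $h_q$ on $C_q$.

We use three standard facts on stable $n$-pointed curves $(C;\mathbf p)$; see~\cite[Chapters~X--XII]{ACG}.
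\begin{enumerate}
\item[(D1)] Let $\widetilde C$ be the normalization. Let $P$ be the divisor formed by the marked points and the preimages of the nodes. The space of first-order deformations fits into an exact sequence
\[
 0\longrightarrow H^1(\widetilde C,T_{\widetilde C}(-P))\longrightarrow
 \operatorname{Def}(C;\mathbf p)\longrightarrow\bigoplus_{\rm nodes}\C\longrightarrow0.
\]
The last map records the derivative of $t$ in the local equation $uu'=t$ of each node.
\item[(D2)] The space $\overline{\mathcal M}_{\mathfrak g,n}$ is compact. Suppose that a family over a smooth base has bijective Kodaira--Spencer map at a point. Then every neighborhood of that point maps onto a neighborhood of the corresponding point of $\overline{\mathcal M}_{\mathfrak g,n}$.
\item[(D3)] Locally on the base, the sections of $\omega_C(\sum p_i)^{\otimes3}$ give a holomorphic map from a family of stable curves to a projective space. It embeds each fiber with degree $3(2\mathfrak g-2+n)$.
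\end{enumerate}

\subsection{Conformal field theories}

Let $K_g$ be the scalar curvature. On a closed surface, the anomaly functional is
\[
 S(g,e^\omega g):=\frac1{96\pi}\int\big(|d\omega|_g^2+2K_g\omega\big)\,dv_g.
\]
Integration by parts gives, for conformal metrics of class $C^2$,
\begin{equation}\label{eq:cocycle}
 S(g_1,g_3)=S(g_1,g_2)+S(g_2,g_3).
\end{equation}
The next definition keeps only the part of Segal's axioms~\cite{Segal} that we need. The left and right central charges are equal.

\begin{definition}[Compact two-dimensional CFT]\label{def:cft2}
The data are a number $c\in\R$, a Hilbert space $\cH$ with orthonormal basis $(e_a)$, and numbers $\Delta_a\geq0$, $s_a\in\Z$ such that
\begin{equation}\label{eq:spectrum}
 |s_a|\leq\Delta_a,\qquad \sum_ae^{-\beta\Delta_a}<\infty\quad\text{for all }\beta>0.
\end{equation}
We write $T(q)=q^{L_0}\bar q^{\bar L_0}$ for the operator $e_a\mapsto|q|^{\Delta_a}(q/|q|)^{s_a}e_a$. Each primary field $V$ has a dimension $\Delta(V)\in\R$ and a spin $s(V)\in\Z$. Correlation functions are given on all closed Riemann surfaces with smooth conformal metrics. They satisfy the following axioms.
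\begin{enumerate}
\item[(S1)] They are invariant under holomorphic isometries. Replacing $v_i$ by $\mu v_i$, $\mu\in\C^*$, multiplies them by $(\mu/|\mu|)^{s(V_i)}$. Replacing $g$ by $e^\omega g$ multiplies them by
\[
 \exp\Big(cS(g,e^\omega g)-\tfrac12\sum_i\Delta(V_i)\omega(x_i)\Big).
\]
\item[(S2)] For each plumbing datum, smooth cylindrical metric $h$ and choice of insertions at the marked points, there is a bounded operator $\mathcal A$ on $\cH^{\otimes k}$ such that, for $q\in(\D^*)^k$,
\[
 \Big\langle\prod_iV_i(p_i,v_i)\Big\rangle_{C_q,h_q}
 =\prod_{j=1}^k|q_j|^{-c/12}\,\Tr\big(\mathcal A\,T(q_1)\otimes\cdots\otimes T(q_k)\big).
\]
\end{enumerate}
\end{definition}

The operator $\mathcal A$ is the amplitude of $\Sigma$. The inequality $|s_a|\leq\Delta_a$ says that $L_0,\bar L_0\geq0$, which holds in a unitary theory.

On $\R^d$ we use radial quantization. Let $\mathbb B$ be the open unit ball.

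\begin{definition}[Compact CFT on $\R^d$]\label{def:cftd}
The data are a Hilbert space $\cH$, a unit vector $\Omega$, and a self-adjoint operator $D\geq0$ with $\Tr e^{-\beta D}<\infty$ for all $\beta>0$. To disjoint closed balls in $\mathbb B$, with centers $x_1,\ldots,x_k$ and radii $r_1,\ldots,r_k$, is assigned a bounded operator $Y(\mathbf x,\mathbf r):\cH^{\otimes k}\to\cH$. The following axioms hold.
\begin{enumerate}
\item[(F1)] The operators are equivariant under relabeling. Inserting a configuration into the $i$-th ball by $\xi\mapsto x_i+r_i\xi$ corresponds to composition in the $i$-th tensor factor.
\item[(F2)] For one ball, $Y(0,r)=r^D$ and $Y(x,r)^*\Omega=\Omega$.
\item[(F3)] For some $r_0\in(0,1)$, the map $x\mapsto Y(x,r_0)$ is real analytic in operator norm near $0$.
\end{enumerate}
\end{definition}

Axiom (F1) is the operator product expansion. In terms of the translation generators, $Y(x,r)=e^{x\cdot P}r^D$, and (F3) expresses the convergence of this exponential series.

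Local fields are eigenvectors $\psi_i$ of $D$, with eigenvalues $\Delta_i$. For $\mathbf x\in\Conf_n(\mathbb B)$, set
\[
 \Psi(\mathbf x):=\prod_ir_i^{-\Delta_i}\;Y(\mathbf x,\mathbf r)(\psi_1\otimes\cdots\otimes\psi_n).
\]
By (F1) and (F2), this does not depend on the small radii $r_i$. The $n$-point function on $\Conf_n(\R^d)$ is
\begin{equation}\label{eq:npoint}
 \mathcal G(y+\lambda\xi_1,\ldots,y+\lambda\xi_n):=\lambda^{-\sum_i\Delta_i}\langle\Omega,\Psi(\boldsymbol\xi)\rangle,
 \qquad y\in\R^d,\ \lambda>0,\ \boldsymbol\xi\in\Conf_n(\mathbb B).
\end{equation}
Two such presentations of a configuration give the same value. To see this, place both balls in a larger one and apply (F1) and (F2).

\section{The free scalar on Hopf manifolds}

\paragraph{Setup.}
Let $d\geq3$ and $\nu:=(d-2)/2>0$. Let $M_{\beta,\theta}$ be the quotient of the round cylinder $\R\times S^{d-1}$ by $(t,m)\mapsto(t+\beta,R_\theta m)$. The map $(\tau,m)\mapsto(\beta\tau,R_{\theta\tau}m)$ identifies it isometrically with~\eqref{eq:metric}.

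We normalize the field so that its two-point function on $\R^d$ is $|x-y|^{-2\nu}$. On the cylinder it becomes $(2\cosh(t-t')-2m\cdot m')^{-\nu}$. The conformal Laplacian is strictly positive there, and its Green function on the quotient is the sum over images. At the two chosen points this gives
\begin{equation}\label{eq:G}
 G(\beta,\theta)=\sum_{k\in\Z}f(k\beta,k\theta),
 \qquad f(t,\varphi):=(2\cosh t-\cos\varphi)^{-\nu}.
\end{equation}

The partition function is the trace of $e^{-\beta D}R_\theta$ on the symmetric Fock space. The one-particle states are the harmonic polynomials, with $D=\nu+\ell$ in degree $\ell$. Hence
\begin{equation}\label{eq:Z}
 \log Z(\beta,\theta)=\sum_{k\geq1}\frac{z(k\beta,k\theta)}k,
 \qquad
 z(\beta,\theta):=\frac{e^{-\nu\beta}(1-e^{-2\beta})}{(1-e^{-\beta})^{d-2}\,(1-2e^{-\beta}\cos\theta+e^{-2\beta})}.
\end{equation}
The Casimir energy and local counterterms multiply $Z$ by $e^{\beta\cdot\mathrm{const}}$. Such a factor does not change the limit~\eqref{eq:limZ} below.

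\begin{proposition}[High-temperature limits]\label{prop:limits}
There are summable numbers $I_j>0$, $j\in\Z$, such that for every $\theta\in\R$
\begin{align}
 \lim_{\beta\downarrow0}\beta\,G(\beta,\theta)&=\sum_{j\in\Z:\ j\theta\in2\pi\Z}I_j,\label{eq:limG}\\
 \lim_{\beta\downarrow0}\,-\beta^d\,\frac{\partial_\beta Z(\beta,\theta)}{Z(\beta,\theta)}&=2(d-1)\sum_{k\geq1:\ k\theta\in2\pi\Z}k^{-d}.\label{eq:limZ}
\end{align}
\end{proposition}

\begin{proof}
The binomial series gives
\[
 f(t,\varphi)=\sum_{\ell\geq0}\frac{\nu(\nu+1)\cdots(\nu+\ell-1)}{\ell!}\,
 \frac{\cos^\ell\varphi}{(2\cosh t)^{\nu+\ell}}
 =\sum_{j\in\Z}f_j(t)e^{\ii j\varphi}.
\]
Each $f_j$ is strictly positive, even, and decreasing on $[0,\infty)$. Their sum $(2\cosh t-1)^{-\nu}$ is bounded and integrable. Set $I_j:=\int_\R f_j$. Then
\[
 \beta G(\beta,\theta)=\sum_{j\in\Z}\beta\sum_{k\in\Z}f_j(k\beta)e^{\ii kj\theta}.
\]
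For $\beta\leq1$, the $j$-th term is bounded by $I_j+f_j(0)$, which is summable. If $j\theta\in2\pi\Z$, this term is a Riemann sum and tends to $I_j$. Otherwise, summation by parts bounds it by $2\beta f_j(0)/|1-e^{\ii j\theta}|$. Dominated convergence proves~\eqref{eq:limG}.

Next, set $E:=-\partial_\beta z$. It is the trace of $De^{-\beta D}R_\theta$ on the one-particle space, so $|E(\beta,\theta)|\leq E(\beta,0)$. The function $z(\cdot,0)$ is meromorphic at $\beta=0$ with leading term $2\beta^{1-d}$. Thus $\beta^dE(\beta,0)\to2(d-1)$. Since $E(\beta,0)$ decays exponentially at infinity, $\beta^dE(\beta,0)$ is bounded on $(0,\infty)$. If $\theta\notin2\pi\Z$, then $z(\cdot,\theta)$ has a pole of order at most $d-3$ at $0$, so $\beta^dE(\beta,\theta)\to0$. By~\eqref{eq:Z},
\[
 -\beta^d\partial_\beta\log Z(\beta,\theta)=\sum_{k\geq1}k^{-d}\,(k\beta)^dE(k\beta,k\theta).
\]
Dominated convergence proves~\eqref{eq:limZ}.
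\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Embed $\R/\Z$ as the unit circle, so that $2\pi\,d\tau=x\,dy-y\,dx$. Then~\eqref{eq:metric} has polynomial coefficients, and the family is semialgebraic.

The manifold $M_{\beta,\theta}$ is conformally the quotient of $\R^d\setminus\{0\}$ by $e^\beta R_\theta$. By Liouville's theorem, a conformal diffeomorphism $M_{\beta,\theta}\to M_{\beta',\theta'}$ lifts to a M\"obius map preserving $\{0,\infty\}$. The lift conjugates $e^\beta R_\theta$ to $(e^{\beta'}R_{\theta'})^{\pm1}$. Hence $\beta=\beta'$, and $R_\theta$ and $R_{\theta'}$ have the same eigenvalues. For $\theta,\theta'\in[0,\pi]$, this gives $\theta=\theta'$.

The limit~\eqref{eq:limG} is a function of $\theta$ definable in $(\R,+,\cdot,G)$. It exceeds $I_0$ exactly when $\theta\in2\pi\Q$. This structure therefore defines $\Q\cap[0,\frac12]$. Taking inverses and then differences, it defines $\Q$. By Robinson's theorem~\cite{Rob}, it defines $\Z$.

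The limit~\eqref{eq:limZ} is definable in $(\R,+,\cdot,Z)$. Its set of non-zero values on $[0,\pi]$ is $\{2(d-1)\zeta(d)b^{-d}:b=1,2,\ldots\}$. Thus this structure also defines $\Z$.
\end{proof}

\begin{remark}[Independence of the parametrization]
Fix $N$. Choose $N$ rational values of $\theta/2\pi$, and irrational values separating them. By~\eqref{eq:limG}, there are $\beta$ and $t$ for which $\{\theta:G(\beta,\theta)>t\}$ has at least $N$ components. The volume of $M_{\beta,\theta}$ is proportional to $\beta$. Hence no homeomorphic change of parameters makes both the volume and $G$ definable in an o-minimal structure.
\end{remark}

\section{Definability of correlation functions}

We treat Riemann surfaces first and flat space second. In both cases, a compact space is covered by finitely many charts. In each chart, the correlation function is an elementary factor times a convergent series.

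\subsection{Riemann surfaces}

\begin{lemma}[Traces]\label{lem:trace}
Assume~\eqref{eq:spectrum}. Let $\mathcal A$ be bounded on $\cH^{\otimes k}$ and let $\rho<1$. Then
\[
 F(q):=\Tr\big(\mathcal A\,T(q_1)\otimes\cdots\otimes T(q_k)\big)
\]
is definable in $\Ras$ on $\{0<|q_j|\leq\rho,\ 1\leq j\leq k\}$.
\end{lemma}

\begin{proof}
Choose $R>1$ and $\eta>0$ with $\rho Re^{R\eta}<1$. The domain is covered by finitely many sectors
\[
 q_j=\rho X_je^{\ii(\theta_j+\eta X_j')},\qquad X_j\in(0,1],\quad X_j'\in[0,1].
\]
These parametrizations are subanalytic. Let $A_{\mathbf a}$ be the diagonal entries of $\mathcal A$ in the product basis. On a sector,
\[
 F(q)=\sum_{\mathbf a}A_{\mathbf a}\prod_{j=1}^k
 \Big((\rho X_j)^{\Delta_{a_j}}e^{\ii s_{a_j}\theta_j}\sum_{m\geq0}\frac{(\ii s_{a_j}\eta X_j')^m}{m!}\Big).
\]
The exponents are non-negative integers or numbers $\Delta_a$. Finitely many of them lie in each bounded interval. Since $|s_a|\leq\Delta_a$, the sum of the absolute values of the terms at $X_j=X_j'=R$ is at most
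\[
 \|\mathcal A\|\Big(\sum_a(\rho Re^{R\eta})^{\Delta_a}\Big)^k<\infty.
\]
Thus $F$ is a convergent series on each sector, and Proposition~\ref{prop:DS} applies.
\end{proof}

The next proposition shows that plumbing parameters give local coordinates at every stable curve, including the smooth ones.

\begin{proposition}[Plumbing coordinates]\label{prop:plumbing}
Let $(C;\mathbf p)$ be a stable $n$-pointed curve. There are a plumbing datum and a point $q^0\in\D^k$ such that $(C_{q^0};\mathbf p)\simeq(C;\mathbf p)$ and the Kodaira--Spencer map at $q^0$ is bijective.
\end{proposition}

\begin{proof}
Use the notation of (D1). By Serre duality, $H^1(\widetilde C,T_{\widetilde C}(-P))$ is dual to the space $\mathcal Q$ of quadratic differentials on $\widetilde C$ that have at most simple poles on $P$ and are holomorphic elsewhere. Let $r:=\dim\mathcal Q$. Evaluations at points outside $P$ span $\mathcal Q^*$. Choose $r$ points at which they form a basis. Around these points choose disjoint closed coordinate disks $\{|z_j|\leq1\}$ that avoid $P$.

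For $0<\varepsilon<1/64$, set
\[
 w_j:=z_j+\varepsilon/z_j.
\]
This function maps $\{|z_j|>\sqrt\varepsilon\}$ biholomorphically onto $\C\setminus[-2\sqrt\varepsilon,2\sqrt\varepsilon]$. In this region, $\{\frac13\leq|w_j|\leq\frac23\}$ is an annulus contained in the $j$-th disk. It is identified with $N_{1/2}$ by $u=3w_j/2$ and $u'=1/(3w_j)$. At each node, choose a small neighborhood identified with $N_0$, disjoint from the other pieces and from the marked points. Remove the interiors of all these pieces. What remains is a plumbing datum. We recover $C$ by taking $q_j^0=\frac12$ for the annuli and $q_j^0=0$ for the nodes.

Multiplying the parameter of the $j$-th annulus by $e^t$ amounts to cutting $C$ along it and regluing by $w_j\mapsto e^{\pm t}w_j$. Up to sign, the Kodaira--Spencer class is therefore the \v Cech class of
\[
 w_j\partial_{w_j}=z_j\,\frac{z_j^2+\varepsilon}{z_j^2-\varepsilon}\,\partial_{z_j}
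\]
in $H^1(\widetilde C,T_{\widetilde C}(-P))$. Let $\phi\in\mathcal Q$, and write $\phi=\phi_j(z_j)\,dz_j^2$ in the $j$-th disk. Up to a universal constant, the Serre pairing is
\[
 \frac1{2\pi\ii}\oint_{|w_j|=1/2}\phi_j(z)\,z\,\frac{z^2+\varepsilon}{z^2-\varepsilon}\,dz
 =\varepsilon\big(\phi_j(\sqrt\varepsilon)+\phi_j(-\sqrt\varepsilon)\big).
\]
After division by $2\varepsilon$, these $r$ functionals converge to the chosen basis of $\mathcal Q^*$ as $\varepsilon\to0$. For small $\varepsilon$, the $r$ annulus parameters thus give a basis of $H^1(\widetilde C,T_{\widetilde C}(-P))$. The node parameters map to the standard basis of the last term in (D1). This proves bijectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
We may assume that $2\mathfrak g-2+n>0$. Otherwise we add marked points that carry no field, and project them away at the end.

\emph{Step 1: finitely many families.}
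For each stable curve of type $(\mathfrak g,n)$, take the family of Proposition~\ref{prop:plumbing}. Choose a closed polydisk $U\subset\D^k$ centered at $q^0$, small enough that the fibers are stable and (D3) holds on a neighborhood of $U$. By (D2), finitely many such families contain, up to isomorphism, every stable curve of this type. Fix one of them and set $U^*:=U\cap(\D^*)^k$.

The total space over $U$ is covered by finitely many compact semianalytic coordinate patches. The map of (D3) is analytic near each patch. Hence $(C_q)_{q\in U}$ is a subanalytic family of curves in a fixed space $\PP^N(\C)$.

\emph{Step 2: the isomorphisms form a subanalytic family.}
Let $q\in U^*$. The graph of an isomorphism $C_q\to X_b$ is an irreducible curve in $\PP^N\times\PP^M$. Its degree in the Segre embedding is $\deg C_q+\deg X_b$. This is at most a constant $\delta_0$. Such a curve is the common zero set of the forms of degree $\delta_0$ that vanish on it. Let $L$ be the dimension of the space of all forms of degree $\delta_0$. For an $L$-tuple $\lambda$ of such forms, let $\Gamma_\lambda$ be their common zero set.

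Let $\mathcal E$ be the set of $(b,\mathbf x,\mathbf v,q,\lambda)$, with $q\in U^*$, such that $\Gamma_\lambda$ is the graph of a bijection $\varphi:C_q\to X_b$ with $\varphi(p_i)=x_i$. This is a first-order condition, so $\mathcal E$ is subanalytic. A bijection between smooth projective curves with algebraic graph is an isomorphism. By Step~1, the projections of the finitely many sets $\mathcal E$ cover the domain of~\eqref{eq:corr}. It therefore suffices to prove definability on $\mathcal E$.

\emph{Step 3: comparison of metrics.}
Choose a smooth cylindrical metric $\widehat h$ on $\Sigma$. Also choose a cylindrical metric $h$ which is subanalytic and of class $C^2$. To construct $h$, add the cylindrical metrics of the collars and the Euclidean metrics of finitely many interior charts, each multiplied by a semialgebraic $C^2$ bump function. The metrics $h$ and $\widehat h$ agree near $\partial\Sigma$. Hence $S(\widehat h_q,h_q)$ and the ratios $(h/\widehat h)(p_i)$ do not depend on $q$.

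Fix non-zero tangent vectors $v_i^0$ at $p_i$. For a point of $\mathcal E$, write
\[
 \varphi^*g_b=e^\omega h_q,\qquad v_i=\mu_i\,d\varphi(v_i^0).
\]
The numbers $\mu_i$ are subanalytic functions on $\mathcal E$. The function $e^\omega$ is subanalytic jointly in the point of $\mathcal E$ and the point of $C_q$. Apply (S1) between $\widehat h_q$ and $\varphi^*g_b$, then~\eqref{eq:cocycle}, and then (S2) for $\widehat h$. We obtain
\begin{equation}\label{eq:master}
 \Big\langle\prod_iV_i(x_i,v_i)\Big\rangle_{X_b,g_b}
 =C_0\,e^{cS(h_q,e^\omega h_q)}
 \prod_i\Big[\big(e^{\omega(p_i)}\big)^{-\Delta(V_i)/2}\Big(\frac{\mu_i}{|\mu_i|}\Big)^{s(V_i)}\Big]
 \prod_j|q_j|^{-c/12}\,F(q).
\end{equation}
Here $C_0>0$ is a constant and $F$ is a trace as in Lemma~\ref{lem:trace}. Since $U$ is compact in $\D^k$, the lemma applies on $U^*$. Every factor in~\eqref{eq:master}, except possibly the anomaly factor, is thus definable in $\Ras$.

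\emph{Step 4: the anomaly.}
Partition $C_q$, up to a null set, into finitely many fixed subanalytic coordinate patches of $\Sigma$ and the annuli $\{|q_j|<|u|<1\}$. In each piece, write $h_q=e^\sigma|dz|^2$. Its contribution to $96\pi S(h_q,e^\omega h_q)$ is the Lebesgue integral of
\[
 |\nabla\omega|^2-2\omega\,\nabla^2\sigma,
\]
where $\nabla$ and $\nabla^2$ are the Euclidean gradient and Laplacian. The functions $e^\sigma$ and $e^\omega$ are positive and subanalytic. Hence $\nabla\omega$ and $\nabla^2\sigma$ are subanalytic, and the integrand is constructible. It is bounded for each point of $\mathcal E$. By Proposition~\ref{prop:CM}, the anomaly is constructible on $\mathcal E$. Thus~\eqref{eq:master} is definable in $\Rase$.

Finally, apply~\eqref{eq:master} with no fields, on the same set $\mathcal E$. This gives the partition function, with the same anomaly factor. That factor cancels in the quotient, which is therefore definable in $\Ras$.
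\end{proof}

\subsection{Flat space}

Fix fields $\psi_1,\ldots,\psi_n$. For a non-empty $I\subset\{1,\ldots,n\}$, let $\Psi_I$ be the vector-valued function built from the $\psi_i$, $i\in I$. Set $\Delta(I):=\sum_{i\in I}\Delta_i$. Let $K_I$ be the set of configurations of distinct points $(\xi_i)_{i\in I}$ with $\xi_{\min I}=0$ and, if $|I|\geq2$, with $\max_i|\xi_i|=\frac12$.

A \emph{chart} for $I$ consists of a semialgebraic set $W\subset[0,1]^m$ and a polynomial map $\Phi:W\to\Conf_I(\mathbb B)$ such that
\begin{equation}\label{eq:chart}
 \Psi_I(\Phi(X))=X^{-\kappa}F(X),\qquad X\in W.
\end{equation}
Here $F$ is a convergent series with values in $\cH$, and $X^\kappa$ is a monomial with non-negative real exponents that does not vanish on $W$.

\begin{proposition}[Cluster expansion]\label{prop:cluster}
For every $I$, the images of finitely many charts cover $K_I$.
\end{proposition}

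\begin{proof}
We use induction on $|I|$. If $I=\{i\}$, then $K_I=\{0\}$ and $\Psi_I(0)=\psi_i$.

Let $|I|\geq2$. The closure of $K_I$ in $(\R^d)^I$ is compact. It suffices to cover the part of $K_I$ near one point $\mathbf x^0$ of this closure. Let $y_1,\ldots,y_k$ be the distinct values of the $x_i^0$, and set $I_a:=\{i:x_i^0=y_a\}$. One value is $0$ and another has norm $\frac12$. Thus $k\geq2$ and $|I_a|<|I|$. Choose $r>0$ such that the closed balls of radius $r$ about the $y_a$ are disjoint and contained in $\mathbb B$. Consider configurations of the form
\begin{equation}\label{eq:cluster}
 x_i=y_a+r\big(u_a+r_0\rho_a\xi_i\big),\qquad i\in I_a,
\end{equation}
with $u_a\in[-\eta,\eta]^d$, $\rho_a\in(0,\frac14]$ and $\boldsymbol\xi^a:=(\xi_i)_{i\in I_a}\in\Conf_{I_a}(\mathbb B)$. The constant $\eta>0$ is chosen below, and satisfies $\eta\sqrt d+r_0<1$.

Every $\mathbf x\in K_I$ close enough to $\mathbf x^0$ has this form with $\boldsymbol\xi^a\in K_{I_a}$. Indeed, take
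\[
 u_a=\frac{x_{\min I_a}-y_a}r,\qquad
 \rho_a=\frac2{rr_0}\max_{i\in I_a}|x_i-x_{\min I_a}|,
\]
except that $\rho_a=\frac14$ when $|I_a|=1$. For any configuration~\eqref{eq:cluster}, axioms (F1) and (F2) give
\begin{equation}\label{eq:ope}
 \Psi_I(\mathbf x)=\prod_a(rr_0\rho_a)^{-\Delta(I_a)}\;
 Y\big(\mathbf y,(r,\ldots,r)\big)\bigotimes_{a=1}^k\Big[Y(u_a,r_0)\,\rho_a^D\,\Psi_{I_a}(\boldsymbol\xi^a)\Big].
\end{equation}

We examine the three factors in the bracket. First write $u_a=\eta(2U_a-(1,\ldots,1))$ with $U_a\in[0,1]^d$. By (F3), for small $\eta$ the Taylor series of $Y(\cdot,r_0)$ at $0$ converges absolutely at polyradius $5\eta$. Then $Y(u_a,r_0)$ is a convergent series in $U_a$, with $R=2$.

Next write $\rho_a=T_a/4$ with $T_a\in(0,1]$. Let $\pi_\Delta$ be the spectral projections of $D$. Then
\[
 \rho_a^D=\sum_\Delta4^{-\Delta}T_a^\Delta\,\pi_\Delta,
 \qquad
 \sum_\Delta4^{-\Delta}2^\Delta\leq\Tr2^{-D}<\infty.
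\]
This is a convergent series in $T_a$.

Finally, by induction, $\boldsymbol\xi^a$ lies in the image of one of finitely many charts. In that chart, $\Psi_{I_a}$ has the form~\eqref{eq:chart}, in variables $X_a$.

The variables $U_a,T_a,X_a$, for $1\leq a\leq k$, are disjoint. The right-hand side of~\eqref{eq:ope} is therefore a convergent series divided by a monomial. The map~\eqref{eq:cluster} is polynomial in these variables. Each choice of charts for $I_1,\ldots,I_k$ thus gives a chart for $I$. These finitely many charts cover the required neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Take $I=\{1,\ldots,n\}$. On a chart, $\mathcal G(\Phi(X))=X^{-\kappa}\langle\Omega,F(X)\rangle$. This is definable in $\Ras$ by Proposition~\ref{prop:DS}. By Proposition~\ref{prop:cluster}, the restriction of $\mathcal G$ to $K_I$ is definable. Every configuration has the form $x_i=x_1+\lambda\xi_i$ with $\boldsymbol\xi\in K_I$ and $\lambda>0$. Formula~\eqref{eq:npoint} and the definability of power functions finish the proof.
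\end{proof}

\section{Applications}

We give two consequences of definability. The first uses only o-minimality. The second uses that $\Ras$ is polynomially bounded.

\subsection{Uniform finiteness}

\begin{corollary}
In Theorem~\ref{thm:surface}, assume that the fields have spin zero. Let $f_b$ be the real part of the correlation function on $\Conf_n(X_b)$. There is $N<\infty$ such that the following hold for all $b\in B$ and $t\in\R$.
\begin{enumerate}
\item[(i)] The sets $\{f_b=t\}$ and $\{f_b>t\}$ have at most $N$ connected components.
\item[(ii)] The function $f_b$ has at most $N$ critical values.
\end{enumerate}
\end{corollary}

\begin{proof}
The sets in (i) form definable families, so their numbers of components are bounded. For (ii), the set of points where $f_b$ is differentiable with zero differential is definable. It is a finite union of connected $C^1$ cells~\cite[Chapter~7]{vdD}, and $f_b$ is constant on each of them. The sets of critical values thus form a definable family of finite sets. Their cardinalities are bounded.
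\end{proof}

The same bound $N$ applies however close $X_b$ is to a singular curve. The same argument applies on $\Conf_n(\R^d)$, by Theorem~\ref{thm:flat}.

\subsection{Asymptotics along degenerations}

\begin{corollary}
Let $H$ be either an $n$-point function as in Theorem~\ref{thm:flat}, or a correlation function divided by the partition function as in Theorem~\ref{thm:surface}. Let $\gamma$ be a subanalytic map from $(0,1]$ to the domain of $H$. Then either $H(\gamma(t))=0$ for all small $t$, or
\[
 H(\gamma(t))=A\,t^\lambda\,(1+o(1))\qquad(t\downarrow0)
\]
for some $A\in\C^*$ and $\lambda\in\R$.
\end{corollary}

\begin{proof}
The function $H\circ\gamma$ is definable in $\Ras$. In a polynomially bounded o-minimal structure, a real definable germ is either zero or asymptotic to a non-zero multiple of a real power~\cite{Miller}. Apply this to the real and imaginary parts, and keep the smaller exponent.
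\end{proof}

Along $\gamma$, several groups of points may collide and several cycles may pinch, all at different rates. Cancellations between intermediate states can change $\lambda$. They cannot produce logarithms or oscillations.

\end{document}
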